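\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\par\noindent\textsf{#1.}\ }

\begin{document}

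\title[Separable annihilators]{Separable annihilators of translation invariant spaces and a problem of Pe{\l}czy\'nski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $C^k(\T^d)$ denote the space of $k$ times continuously differentiable functions on the $d$-dimensional torus. We say that a Banach space has a
  \emph{Riesz embedding} if it is isomorphic to a subspace of some $C(K)$, $K$ compact metric, whose annihilator is separable. The disc algebra has
  one by the F.~and M.~Riesz theorem, and Pe{\l}czy\'nski asked whether $C^1(\T^2)$ has one. We show that it does not. Neither do $C^k(\T^d)$ and the
  ball algebra $A(B_d)$, for any $k\geq1$ and $d\geq 2$.

  This follows from a description of all translation invariant spaces with a Riesz embedding. Let $S$ be a homogeneous space of a compact metrizable
  group. A closed invariant subspace $E\subset C(S;\C^n)$ has a Riesz embedding if and only if some invariant projection $P$ satisfies
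  \begin{equation*}
    P|_E=\Id_E \qquad\text{and}\qquad P^*(E^\perp)\subset L^1 .
  \end{equation*}
  In particular, $C_\Lambda$ has one exactly when $\Lambda$ is a member of the coset ring minus a Riesz set. We also prove that the annihilator of
  every copy of $C^1(\T^2)$ in $C[0,1]$ is isomorphic to $BV(\T^2)$, and that no surjection from $L^1[0,1]$ onto the Lipschitz-free space
  $\mathcal F(\R^d)$, $d\geq2$, has a kernel which is complemented in its bidual.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that $E$ is a closed subspace of $C(K)$, where $K$ is a compact metric space. Its annihilator is the space of measures
\begin{equation*}
  E^\perp=\Bigl\{\mu\in M(K):\int_K f\dd\mu=0\text{ for all }f\in E\Bigr\},
\end{equation*}
and we have $E^*=M(K)/E^\perp$ and $(C(K)/E)^*=E^\perp$. Every separable Banach space can be placed in $C[0,1]$, and in many different ways. How
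small the annihilator can be made, by a good choice of the position, is an isomorphic invariant of the space.

The model case is the disc algebra $A\subset C(\T)$. By the F.~and M.~Riesz theorem its annihilator is the Hardy space $H^1_0$, which is separable. Much
of the Banach space theory of $A$ starts from this fact; see Pe{\l}czy\'nski's lectures~\cite{P77}. The subject of the present paper is the following
question, which is Problem~(I) in his paper~\cite[p.~183]{P92}:
\begin{quote}
  \emph{Is $C^1(\T^2)$ isomorphic to a subspace of $C(K)$, $K$ compact metric, with a separable annihilator?}
\end{quote}
To our knowledge the question has remained open. We answer it in the negative (Theorem~\ref{thm:smooth}). The same method decides the corresponding
question, in terms of invariant projections, for every translation invariant space of continuous functions (Theorem~\ref{thm:main}).

\subsection{Background and methods}
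We first recall what is known about $C^k(\T^d)$, and why it does not answer the question. We then describe the tools on which our proof is built.

\subsubsection{\bf The theorems of Henkin and Kislyakov}
Let $k\geq1$ and $d\geq2$. Henkin~\cite{H67} proved that $C^k(\T^d)$ is not isomorphic to a complemented subspace of a $C(K)$-space.
Kislyakov~\cite{K75} proved that it is not isomorphic to a quotient of one. Pe{\l}czy\'nski and Senator~\cite{PS86} treated anisotropic spaces, and
Kislyakov, Maksimov and Stolyarov~\cite{KMS15} treated spaces generated by finite families of differential operators. Tselishchev~\cite{T21} showed
that, under a condition of mixed homogeneity, the latter spaces have no local unconditional structure.

The disc algebra is also not a quotient of a $C(K)$-space, and it also has no local unconditional structure~\cite{P77}. Hence these properties cannot
exclude a separable annihilator.

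\subsubsection{\bf Pe{\l}czy\'nski's theorem on the disc algebra~\cite{P92}}
The closest earlier result is due to Pe{\l}czy\'nski. He proved that $C^k(\T^d)$, $k\geq1$, $d\geq 2$, is not isomorphic to a complemented subspace of
$A$. His proof examines the factorizations of the natural map from $C^1(\T^2)$ into $W^{1,1}(\T^2)$. Earlier, Mityagin and Pe{\l}czy\'nski~\cite{MP76}
had distinguished the ball algebra from $A$. Both theorems concern one particular space with a separable annihilator, and both are contained in
Theorem~\ref{thm:smooth}.

\subsubsection{\bf Lindenstrauss's lifting principle~\cite{L64}}
An operator defined on an $L^1$-space can be lifted through any surjection whose kernel is complemented in its bidual. Kalton and
Pe{\l}czy\'nski~\cite{KP97} used this to show that the kernel of a surjection from $L^1[0,1]$ onto a space containing $c_0$ is never complemented in
its bidual. A second proof in their paper, due to Kwapie\'n, pairs a weakly null sequence in $L^1$ with a bounded sequence that tends to zero in
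measure. We use the same pairing. Figiel, Johnson and Pe{\l}czy\'nski~\cite{FJP11} studied the separable complementation property for spaces of
measures, with applications to $BV(\R^d)$. Since $BV$ turns out to be the annihilator of $C^1(\T^2)$, their work is the closest to ours on the dual
side.

\subsubsection{\bf The present paper}
Let $E$ be a translation invariant subspace of $X=C(S;\C^n)$, and suppose that some copy of $E$ has a separable annihilator. That copy need not carry
any group action. We recover the symmetry in three steps.

\smallskip
\paragraph{\bf Step 1}
We lift from $X^*$ to $M(K)$ and back. This gives an operator $T\colon X^*\to X^*$ which does not change the restriction of a measure to $E$. On
$E^\perp$ it factors through a space with the Radon--Nikod\'ym property.

\smallskip
\paragraph{\bf Step 2}
We average $T$ over the group, following Rudin's method~\cite{R62}. Since $T$ need not be weak$^*$ continuous, we average it only on absolutely
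continuous measures. The result is a multiplier $D$ on $X$ with $D|_E=\Id_E$. The Radon--Nikod\'ym property lets us compute $D^*\mu$ for singular
$\mu\in E^\perp$ as well, and we find that $D^*(E^\perp)\subset L^1$. The connection between this property and Riesz sets goes back to
Lust-Piquard~\cite{LP76}.

\smallskip
\paragraph{\bf Step 3}
These two properties of $D$ force $D-D^2$ to be compact. Hence $D$ can be replaced by one of its spectral projections.

\smallskip
\paragraph{\bf The obstruction}
It remains to decide whether such a projection exists. For $C^k(\T^d)$ and the ball algebra we exclude it by testing on functions which oscillate along
a null set and concentrate near it. This test is related in spirit to Peetre's theorem~\cite{Pe79} that the trace operator on $W^{1,1}$ has no bounded
linear right inverse. On abelian groups we apply Cohen's idempotent theorem.

\subsection{Organization of the paper}
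Section~\ref{sec:main} contains the definitions and the statements. Section~\ref{sec:reduction} carries out Steps~1 to~3. In Section~\ref{sec:null} we
treat smooth functions, the ball algebra and Lipschitz-free spaces. Section~\ref{sec:abelian} deals with abelian groups, and Section~\ref{sec:type}
identifies the annihilator.

\section{Main results}\label{sec:main}

Subspaces are closed, and operators are linear and bounded. We write $E\simeq F$ if $E$ and $F$ are isomorphic. Scalars are complex, except in
Theorem~\ref{thm:free} and its proof.

\subsection{Riesz embeddings: results for $C^k(\T^d)$ and the ball algebra}
We put $\T=\R/2\pi\Z$. The ball algebra $A(B_d)$ is the closure of the holomorphic polynomials in the space of continuous functions on the unit sphere
of $\C^d$.

\begin{dfn}
  A Banach space $E$ has a \emph{Riesz embedding} if there are a compact metric space $K$ and a subspace $F\subset C(K)$ such that $F\simeq E$ and
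  $F^\perp$ is norm separable.
\end{dfn}

The following theorem answers Pe{\l}czy\'nski's question. For real valued $C^k$ functions the same answer follows by complexification.

\begin{thm}\label{thm:smooth}
  Let $k\geq1$ and $d\geq2$. Neither $C^k(\T^d)$ nor $A(B_d)$ has a Riesz embedding. Moreover, neither is isomorphic to a complemented subspace of a
  space which has one.
\end{thm}

In fact the position of such a space has no influence on the isomorphic type of its annihilator. Recall that $BV(\T^2)$ consists of the integrable
functions whose first distributional derivatives are measures.

\begin{thm}\label{thm:type}
  Let $E$ be a separable Banach space without a Riesz embedding. For $l=1,2$, let $K_l$ be a compact metric space and let $F_l\subset C(K_l)$ be
  isomorphic to $E$.
  \begin{enumerate}[label=(\roman*)]
  \item The quotient $C(K_l)/F_l$ contains a complemented copy of $C[0,1]$.
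  \item We have $F_1^\perp\simeq F_2^\perp$.
  \item If $E=C^1(\T^2)$, then $F_1^\perp\simeq BV(\T^2)$.
  \end{enumerate}
\end{thm}

\subsection{Translation invariant spaces}

\begin{ntn}\label{ntn}
  Let $G$ be a compact metrizable group with normalized Haar measure $\mathrm{d}x$. Let $G$ act continuously and transitively on a compact metric space
  $S$, and let $n\geq1$.
  \begin{enumerate}[label=(\alph*)]
  \item The invariant probability measure on $S$ is denoted by $m$. For every Borel set $\Omega\subset S$,
    \begin{equation}\label{eq:haar}
      m(\Omega)=\int_G\chi_\Omega(xs)\dd x=\int_G\chi_\Omega(x^{-1}s)\dd x,\qquad s\in S.
    \end{equation}
  \item We put $X=C(S;\C^n)=C(S\times\{1,\dots,n\})$. Its dual consists of the $\C^n$-valued measures on $S$, with
    $\langle\mu,f\rangle=\sum_{l}\int f_l\dd\mu_l$ and $|\mu|=\sum_l|\mu_l|$.
  \item We write $L^1$ for the subspace of all $\mu\in X^*$ with $|\mu|\ll m$. It is separable, and its dual $L^\infty=L^\infty(m;\C^n)$ contains $X$
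    isometrically.
  \item Translations are given by $(\tau_xf)(s)=f(x^{-1}s)$ and $(\tau_x\mu)(\Omega)=\mu(x^{-1}\Omega)$. Thus $\tau_x\tau_y=\tau_{xy}$ and
    $\langle\tau_x\mu,\tau_xf\rangle=\langle\mu,f\rangle$.
  \item A subspace is \emph{invariant} if every $\tau_x$ maps it into itself. A \emph{multiplier} is an operator on $X$ which commutes with every
    $\tau_x$.
  \end{enumerate}
\end{ntn}

Our main theorem says that whenever an invariant space has a Riesz embedding, an idempotent multiplier provides one.

\begin{thm}\label{thm:main}
  For an invariant subspace $E\subset X$ the following are equivalent.
  \begin{enumerate}[label=(\roman*)]
  \item\label{main:i} $E$ has a Riesz embedding.
  \item\label{main:ii} There are an $\mathcal L_\infty$-space $Y$ and a subspace $F\subset Y$ such that $F^\perp\subset Y^*$ has the Radon--Nikod\'ym
    property and $E$ is isomorphic to a complemented subspace of $F$.
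  \item\label{main:iii} There is a multiplier $P$ such that
    \begin{equation}\label{eq:P}
      P^2=P,\qquad P|_E=\Id_E,\qquad P^*(E^\perp)\subset L^1 .
    \end{equation}
  \end{enumerate}
\end{thm}

We make condition~\ref{main:iii} explicit for two classes of spaces. First let $G=S$ be abelian, with dual group $\Gamma$. For $\Lambda\subset\Gamma$,
let $C_\Lambda$ be the closed linear span of $\Lambda$ in $C(G)$. The \emph{coset ring} is the Boolean algebra generated by the cosets of all subgroups
of $\Gamma$. A set $\Sigma\subset\Gamma$ is a \emph{Riesz set} if every measure whose Fourier transform vanishes off $\Sigma$ is absolutely continuous.

\begin{thm}\label{thm:spectra}
  Let $G$ be a compact metrizable abelian group and $\Lambda\subset\Gamma$. Then $C_\Lambda$ has a Riesz embedding if and only if there is a set
  $\Delta\supset\Lambda$ in the coset ring such that $\Delta\setminus\Lambda$ is a Riesz set.
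\end{thm}

Secondly, let $p=(p_1,\dots,p_n)$ be a tuple of complex polynomials in $d$ variables with no common zero in $\Z^d$. Let $C^{(p)}(\T^d)$ be the
completion of the trigonometric polynomials under the norm
\begin{equation*}
  \|f\|=\max_{1\leq l\leq n}\|p_l(-i\partial)f\|_\infty .
\end{equation*}
This class contains $C^k(\T^d)$ and its anisotropic versions.

\begin{thm}\label{thm:differential}
  The space $C^{(p)}(\T^d)$ has a Riesz embedding if and only if it is isomorphic to $C[0,1]$.
\end{thm}

\begin{rem}
  The papers~\cite{PS86,KMS15,T21} give conditions on $p$ under which $C^{(p)}(\T^d)\not\simeq C[0,1]$. By Theorem~\ref{thm:differential}, each of
  these conditions also excludes a Riesz embedding.
\end{rem}

\subsection{Quotients of $L^1$: a result for Lipschitz-free spaces}
Let $\Lip_0(\R^d)$ be the space of real Lipschitz functions vanishing at $0$. The \emph{Lipschitz-free space} $\mathcal F(\R^d)$ is the closed linear
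span of the point evaluations in $\Lip_0(\R^d)^*$. A subspace of an $L^1$-space is \emph{nicely placed} if its unit ball is closed for local convergence
in measure; $H^1_0$ is the standard example. Such a subspace is complemented in its bidual~\cite[Section~IV.3]{HWW93}.

Godefroy and Lerner~\cite{GL17} represented $\mathcal F(\R^d)$ as the quotient of $L^1(\R^d;\R^d)$ by the divergence-free fields. They showed that this
particular kernel is not nicely placed when $d\geq2$. We show that the same holds for every representation.

\begin{thm}\label{thm:free}
  Let $d\geq2$, let $\lambda$ be a $\sigma$-finite measure, and let $Q\colon L^1(\lambda)\to\mathcal F(\R^d)$ be a surjective operator. Then $\ker Q$
  is not complemented in its bidual. In particular, it is not nicely placed.
\end{thm}

The theorem of Kalton and Pe{\l}czy\'nski does not apply here: $\mathcal F(\R^d)$ is weakly sequentially complete~\cite{CDW16}, so it does not contain
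$c_0$.

\subsection{Conclusions and open problems}
For invariant spaces, conditions~\ref{main:i} and~\ref{main:ii} of Theorem~\ref{thm:main} coincide. Our proof of this uses the group, and it does not
cover algebras on general planar sets.

\begin{question}
  For which compact sets $L\subset\C$ does the uniform closure of the rational functions with poles off $L$ have a Riesz embedding?
\end{question}

A quotient of $L^1$ by a nicely placed subspace is an $L$-summand in its bidual~\cite{HWW93}. Theorem~\ref{thm:free} leaves the following open.

\begin{question}
  Let $d\geq2$. Is $\mathcal F(\R^d)$ isomorphic to a space which is an $L$-summand in its bidual?
\end{question}

\section{Reduction to idempotent multipliers}\label{sec:reduction}

This section proves Theorem~\ref{thm:main}.

\subsection{Classical results}
We use the lifting principle in the form given in~\cite[Proposition~2.1]{KP97}.

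\begin{thm}[Lindenstrauss]\label{thm:lifting}
  Let $Q\colon W_1\to W_2$ be a surjective operator between Banach spaces, and suppose that $\ker Q$ is complemented in its bidual. If $W$ is an
  $\mathcal L_1$-space, then for every operator $L\colon W\to W_2$ there is an operator $\widetilde L\colon W\to W_1$ with $Q\widetilde L=L$.
\end{thm}

If $j$ is an isomorphic embedding, then $j^*$ is surjective and its kernel is a dual space. Hence Theorem~\ref{thm:lifting} applies to $Q=j^*$. Recall
also that $C(K)$ is an $\mathcal L_\infty$-space, and that the dual of an $\mathcal L_\infty$-space is an $\mathcal L_1$-space~\cite{LR69}.

\begin{thm}[Milutin, Pe{\l}czy\'nski, Rosenthal]\label{thm:CK}
  Let $K$ be a compact metric space.
  \begin{enumerate}[label=(\alph*)]
  \item\label{CK:a} If $K$ is uncountable, then $C(K)\simeq C[0,1]$~\cite{M66}.
  \item\label{CK:b} A separable space which contains a copy of $C[0,1]$ contains a complemented copy~\cite{P68}.
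  \item\label{CK:c} If $Q\colon C(K)\to W$ is an operator and $Q^*(W^*)$ is nonseparable, then $Q$ is an isomorphism on some copy of
    $C[0,1]$~\cite{Ro72}.
  \item\label{CK:d} A complemented subspace of $C(K)$ with nonseparable dual is isomorphic to $C[0,1]$~\cite{Ro72}.
  \end{enumerate}
\end{thm}

Finally, we need two facts about the Radon--Nikod\'ym property; see~\cite[Chapter~III]{DU77}. Every separable dual space has it. If $W$ has it, then
every operator $L^1(G)\to W$ is of the form $\varphi\mapsto\int\varphi(y)w(y)\dd y$, with $w\colon G\to W$ bounded and strongly measurable.

\subsection{Basic properties of multipliers}
For $\varphi\in L^1(G)$ and $\mu\in X^*$, define $\varphi*\mu\in X^*$ by
\begin{equation*}
  \langle\varphi*\mu,f\rangle=\int_G\varphi(y)\langle\tau_y\mu,f\rangle\dd y,\qquad f\in X .
\end{equation*}
Then $\|\varphi*\mu\|\leq\|\varphi\|_1\|\mu\|$. We fix continuous functions $\varphi_k\geq0$ on $G$, with integral $1$, whose supports shrink to the unit
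element. The maps $x\mapsto\tau_xf$ for $f\in X$, and $x\mapsto\tau_xg$ for $g\in L^1$, are norm continuous. Consequently $\varphi_k*\mu\to\mu$ weak$^*$
for every $\mu\in X^*$, and in norm for $\mu\in L^1$.

\begin{lem}\label{lem:basic}
  Let $R$ be a multiplier.
  \begin{enumerate}[label=(\alph*)]
  \item\label{basic:a} We have $\varphi*\mu\in L^1$ for all $\varphi\in L^1(G)$ and $\mu\in X^*$.
  \item\label{basic:b} We have $R^*(L^1)\subset L^1$.
  \item\label{basic:c} If $R^*(X^*)$ is separable, then $R$ is compact.
  \item\label{basic:d} If $R^2=R$, then $R(X)$ is finite dimensional or isomorphic to $C[0,1]$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $\nu$ be a finite positive measure on $S$. By~\eqref{eq:haar} and Fubini's theorem,
  \begin{equation}\label{eq:null}
    m(\Omega)=0\quad\Longrightarrow\quad \nu(x\Omega)=\nu(x^{-1}\Omega)=0\quad\text{for almost every }x\in G .
  \end{equation}
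  Since $(\varphi*\mu)(\Omega)=\int\varphi(y)\mu(y^{-1}\Omega)\dd y$, taking $\nu=|\mu|$ proves~\ref{basic:a}.

  The adjoint $R^*$ commutes with translations, and $R^*(\varphi*\mu)=\varphi*R^*\mu$. For $g\in L^1$ we obtain
  $R^*g=\lim_k\varphi_k*R^*g$ in norm. Thus~\ref{basic:b} follows from~\ref{basic:a}.

  For~\ref{basic:c}, use separability to choose a finite positive measure $\nu$ with $|\mu|\ll\nu$ for all $\mu\in R^*(X^*)$. Given an $m$-null set
  $\Omega$, pick $x$ with $\nu(x\Omega)=0$. If $\mu\in R^*(X^*)$, then $\tau_x\mu\in R^*(X^*)$, and so $|\mu|(\Omega)=|\tau_x\mu|(x\Omega)=0$. Hence
  $R^*(X^*)\subset L^1$. Now fix $s_0\in S$, and let $g_l\in L^1$ be the image under $R^*$ of the functional $f\mapsto f_l(s_0)$. Then
  \begin{equation*}
    (Rf)_l(xs_0)=\langle\tau_xg_l,f\rangle,\qquad x\in G,\ 1\leq l\leq n .
  \end{equation*}
  For $\|f\|\leq1$ these functions of $x$ are uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli theorem, $R$ is compact.

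  For~\ref{basic:d}, note that $R(X)^*\simeq R^*(X^*)$. If this space is separable, then $R$ is a compact projection by~\ref{basic:c}, so it has finite
  rank. Otherwise Theorem~\ref{thm:CK}\,\ref{CK:d} applies.
\end{proof}

\subsection{Lifting and averaging}
For the rest of this section, $E\subset X$ is an invariant subspace. Note that $\varphi*\mu\in E^\perp$ whenever $\mu\in E^\perp$.

\begin{lem}\label{lem:T}
  Suppose that $E$ satisfies condition~\ref{main:ii} of Theorem~\ref{thm:main}. Then there is an operator $T\colon X^*\to X^*$ with the following
  properties.
  \begin{enumerate}[label=(\alph*)]
  \item\label{T:a} $\langle T\mu,f\rangle=\langle\mu,f\rangle$ for all $\mu\in X^*$ and $f\in E$.
  \item\label{T:b} For every $\mu\in E^\perp$ there is a bounded, strongly measurable $w\colon G\to X^*$ such that
    \begin{equation}\label{eq:w}
      T(\varphi*\mu)=\int_G\varphi(y)w(y)\dd y,\qquad\varphi\in L^1(G).
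    \end{equation}
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $i\colon E\to X$ and $j\colon F\to Y$ be the inclusions. Choose operators $J\colon E\to F$ and $\Pi\colon F\to E$ with $\Pi J=\Id_E$. Both $X^*$
  and $Y^*$ are $\mathcal L_1$-spaces. Theorem~\ref{thm:lifting} therefore gives operators $U\colon X^*\to Y^*$ and $V\colon Y^*\to X^*$ with
  \begin{equation*}
    j^*U=\Pi^*i^*\qquad\text{and}\qquad i^*V=J^*j^* .
  \end{equation*}
  Put $T=VU$. Then $i^*T=J^*j^*U=J^*\Pi^*i^*=i^*$, which is~\ref{T:a}.

  The first identity shows that $U(E^\perp)\subset F^\perp$. Hence, for $\mu\in E^\perp$, the operator $\varphi\mapsto U(\varphi*\mu)$ maps $L^1(G)$ into
  $F^\perp$. By the Radon--Nikod\'ym property it is represented by a bounded, strongly measurable $w_0\colon G\to F^\perp$. The function $w=V\circ w_0$
  satisfies~\eqref{eq:w}.
\end{proof}

\begin{pro}\label{pro:D}
  Let $T$ be as in Lemma~\ref{lem:T}. Then there is a multiplier $D$ such that
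  \begin{equation}\label{eq:D}
    D|_E=\Id_E\qquad\text{and}\qquad D^*(E^\perp)\subset L^1 .
  \end{equation}
\end{pro}

\begin{proof}
  \step{Definition of $D$}
  For $g\in L^1$ and $f\in X$, the function $x\mapsto\langle T\tau_xg,\tau_xf\rangle$ is continuous and bounded by $\|T\|\|g\|\|f\|$. Therefore
  \begin{equation}\label{eq:average}
    \langle g,Df\rangle=\int_G\langle T\tau_xg,\tau_xf\rangle\dd x,\qquad g\in L^1,\ f\in X,
  \end{equation}
  defines an operator $D\colon X\to L^\infty$. The integral does not change when $(g,f)$ is replaced by $(\tau_yg,\tau_yf)$. Hence $D\tau_y=\tau_yD$. If
  $f\in E$, then $\tau_xf\in E$, and by Lemma~\ref{lem:T}\,\ref{T:a} the integrand equals $\langle g,f\rangle$. Thus $Df=f$.

  \step{The range of $D$ lies in $X$}
  Let $h=Df$, and put $h_k(s)=\int\varphi_k(y)h(y^{-1}s)\dd y$. For fixed $s_0\in S$,
  \begin{equation*}
    h_k(xs_0)=\int_G\varphi_k(xz)h(z^{-1}s_0)\dd z
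  \end{equation*}
  depends continuously on $x$. Since $x\mapsto xs_0$ is a quotient map, $h_k\in X$. Moreover,
  \begin{equation*}
    \|h_k-h\|_\infty\leq\sup_{y\in\supp\varphi_k}\|\tau_yh-h\|_\infty\leq\|D\|\sup_{y\in\supp\varphi_k}\|\tau_yf-f\|\longrightarrow0 .
  \end{equation*}
  So $h\in X$, and $D$ is a multiplier.

  \step{The action of $D^*$ on $E^\perp$}
  Define a contraction $\Phi$ from the Bochner space $L^1(G;X^*)$ into $X^*$ by
  \begin{equation*}
    \langle\Phi v,f\rangle=\int_G\langle v(x),\tau_xf\rangle\dd x,\qquad f\in X .
  \end{equation*}
  If $v(x)=\psi(x)\nu$ with $\psi\in L^1(G)$ and $\nu\in X^*$, then $\Phi v=\check\psi*\nu$, where $\check\psi(x)=\psi(x^{-1})$. This measure lies in $L^1$ by
  Lemma~\ref{lem:basic}\,\ref{basic:a}. Such functions $v$ span a dense subspace of the Bochner space. Hence the range of $\Phi$ is contained in $L^1$.

  Now fix $\mu\in E^\perp$, and let $w$ be as in~\eqref{eq:w}. Since $\tau_x(\varphi_k*\mu)=\varphi_k(x^{-1}\,\cdot)*\mu$, we have
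  \begin{equation*}
    T\tau_x(\varphi_k*\mu)=\int_G\varphi_k(y)w(xy)\dd y=:w_k(x),\qquad x\in G .
  \end{equation*}
  Inserting $g=\varphi_k*\mu\in L^1$ into~\eqref{eq:average} gives
  \begin{equation}\label{eq:limit}
    \langle\varphi_k*\mu,Df\rangle=\langle\Phi w_k,f\rangle,\qquad f\in X .
  \end{equation}
  Right translation is continuous on $L^1(G;X^*)$, so $w_k\to w$ in that space. Since $Df\in X$, the left side of~\eqref{eq:limit} tends to
  $\langle\mu,Df\rangle$. We conclude that $D^*\mu=\Phi w\in L^1$.
\end{proof}

\subsection{From multipliers to projections}

\begin{pro}\label{pro:P}
  If some multiplier $D$ satisfies~\eqref{eq:D}, then some multiplier $P$ satisfies~\eqref{eq:P}.
\end{pro}

\begin{proof}
  Since $D|_E=\Id_E$, the operator $\Id-D^*$ maps $X^*$ into $E^\perp$. Hence
  \begin{equation*}
    (D-D^2)^*(X^*)=D^*(\Id-D^*)(X^*)\subset L^1 .
  \end{equation*}
  By Lemma~\ref{lem:basic}\,\ref{basic:c}, the multiplier $D-D^2$ is compact, so its spectrum is countable. By the spectral mapping theorem the spectrum
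  of $D$ is countable too. Choose $0<r<1$ such that the circle $|z-1|=r$ does not meet it, and put
  \begin{equation*}
    P=\frac1{2\pi i}\oint_{|z-1|=r}(z-D)^{-1}\dd z,
    \qquad
    H=\frac1{2\pi i}\oint_{|z-1|=r}z^{-1}(z-D)^{-1}\dd z .
  \end{equation*}
  Both operators are multipliers. The point $0$ lies outside the circle, so the holomorphic functional calculus gives $P^2=P$ and $P=HD$.

  For $f\in E$ we have $(z-D)^{-1}f=(z-1)^{-1}f$, and therefore $Pf=Hf=f$. In particular $H^*(E^\perp)\subset E^\perp$. It follows that
  $P^*(E^\perp)=D^*H^*(E^\perp)\subset D^*(E^\perp)\subset L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A separable annihilator is a separable dual space, so~\ref{main:i} implies~\ref{main:ii}. Lemma~\ref{lem:T} and Propositions~\ref{pro:D}
  and~\ref{pro:P} show that~\ref{main:ii} implies~\ref{main:iii}.

  Assume~\ref{main:iii}, and put $Z=P(X)$. Then $E\subset Z$. We may suppose that $Z\neq\{0\}$. By Lemma~\ref{lem:basic}\,\ref{basic:d}, we have
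  $Z\simeq C(K)$, where $K$ is finite or $K=[0,1]$. The map $z^*\mapsto z^*\circ P$ is an isomorphic embedding of $Z^*$ into $X^*$. If $z^*$ vanishes on $E$,
  then $\mu=z^*\circ P$ belongs to $E^\perp$, and $\mu=P^*\mu\in L^1$. Hence the annihilator of $E$ in $Z^*$ is separable, which proves~\ref{main:i}.
\end{proof}

\section{Concentration on null sets}\label{sec:null}

Here we prove Theorems~\ref{thm:smooth} and~\ref{thm:free}. Both proofs end with the following standard fact, which holds for real and complex scalars.

\begin{lem}\label{lem:pairing}
  Let $\nu$ be a finite measure, and let $(g_N)$ be weakly null in $L^1(\nu;\C^n)$. Let $(h_N)$ be bounded in $L^\infty(\nu;\C^n)$, with $h_N\to0$
  almost everywhere. Then $\langle g_N,h_N\rangle\to0$.
\end{lem}

\begin{proof}
  By the Dunford--Pettis theorem, $(g_N)$ is bounded and uniformly integrable. By Egorov's theorem, $h_N\to0$ uniformly outside a set of arbitrarily small
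  measure. Splitting the integral over this set and its complement gives the claim.
\end{proof}

\subsection{Smooth functions and the ball algebra}

\begin{pro}\label{pro:test}
  Let $E\subset X$ be an invariant subspace which satisfies the equivalent conditions of Theorem~\ref{thm:main}. Suppose that
  \begin{enumerate}[label=(\alph*)]
  \item\label{test:a} $(\mu_N)$ is weakly null in $X^*$, and $\mu_N\in E^\perp+L^1$ for every $N$;
  \item\label{test:b} $(f_N)$ is a bounded sequence in $E$, and $f_N\to0$ almost everywhere with respect to $m$.
  \end{enumerate}
  Then $\langle\mu_N,f_N\rangle\to0$.
\end{pro}

\begin{proof}
  Let $P$ be as in~\eqref{eq:P}. By~\ref{test:a} and Lemma~\ref{lem:basic}\,\ref{basic:b}, the sequence $(P^*\mu_N)$ lies in $L^1$ and is weakly null. We
  have $\langle\mu_N,f_N\rangle=\langle\mu_N,Pf_N\rangle=\langle P^*\mu_N,f_N\rangle$, and this tends to $0$ by Lemma~\ref{lem:pairing}.
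\end{proof}

No bound is required on the two summands of $\mu_N$ in~\ref{test:a}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
  A complemented subspace of a space with a Riesz embedding satisfies condition~\ref{main:ii} of Theorem~\ref{thm:main}. It therefore suffices to realize
  each space as an invariant subspace for which the conclusion of Proposition~\ref{pro:test} fails.

  \step{The space $C^k(\T^d)$}
  Take $G=S=\T^d$, and index the coordinates of $\C^n$ by the multi-indices $\alpha$ with $|\alpha|\leq k$. The map $Ju=(\partial^\alpha u)_{|\alpha|\leq k}$
  is an isomorphism of $C^k(\T^d)$ onto an invariant subspace $E\subset X$. Let $\lambda$ be the normalized Haar measure of the subgroup $\{x_2=0\}$.
  Put $\beta=(k,0,\dots,0)$, and define
  \begin{equation*}
    \langle\mu_N,(h_\alpha)\rangle=\int e^{-iNx_1}h_\beta(x)\dd\lambda(x),\qquad N\geq1 .
  \end{equation*}
  The functions $e^{-iNx_1}$ are orthonormal in $L^2(\lambda)$, so $(\mu_N)$ is weakly null in $X^*$.

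  For a $2\pi$-periodic $C^1$ function $v$ we have $v(0)=\frac1{2\pi}\int_0^{2\pi}(v(t)+tv'(t))\dd t$. We integrate by parts in $x_1$, and then apply this
  identity in $x_2\in[0,2\pi)$. For $u\in C^k(\T^d)$ this gives
  \begin{equation*}
    \langle\mu_N,Ju\rangle
    =(iN)^k\int e^{-iNx_1}u\dd\lambda
    =(iN)^k\int_{\T^d}e^{-iNx_1}\bigl(u+x_2\,\partial_2u\bigr)\dd m .
  \end{equation*}
  Since $k\geq1$, both $u$ and $\partial_2u$ are coordinates of $Ju$. Thus $\mu_N$ agrees on $E$ with an element of $L^1$, and~\ref{test:a} holds.

  Choose $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. Taking now $x_2\in[-\pi,\pi)$, put
  \begin{equation*}
    u_N(x)=N^{-k}e^{iNx_1}\psi(Nx_2)\qquad\text{and}\qquad f_N=Ju_N .
  \end{equation*}
  The derivatives of $u_N$ of order at most $k$ are bounded uniformly in $N$, and they vanish for $|x_2|\geq1/N$. So~\ref{test:b} holds. However,
  $\langle\mu_N,f_N\rangle=i^k$ for every $N$.

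  \step{The ball algebra}
  Let $S$ be the unit sphere of $\C^d$, let $G$ be the unitary group, let $n=1$, and let $E=A(B_d)$. Put
  \begin{equation*}
    f_N(z)=z_1^N\qquad\text{and}\qquad\langle\mu_N,h\rangle=\frac1{2\pi}\int_0^{2\pi}e^{-iNt}h(e^{it},0,\dots,0)\dd t .
  \end{equation*}
  As before, $(\mu_N)$ is weakly null. The measure $\mu_N$ takes the value $1$ on $z_1^N$ and vanishes on all other holomorphic monomials. These monomials
  are orthogonal in $L^2(m)$. Hence $\mu_N$ agrees on $E$ with a multiple of $\bar z_1^N m$, and~\ref{test:a} holds. Since $d\geq2$, we have $|z_1|<1$
  almost everywhere on $S$, which gives~\ref{test:b}. However, $\langle\mu_N,f_N\rangle=1$ for every $N$.
\end{proof}

\subsection{Lipschitz-free spaces}
In this case the kernel need not have the Radon--Nikod\'ym property. In place of averaging, we use that a finite measure charges only countably many of a
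family of parallel lines.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
  After a change of density we may assume that $\lambda$ is finite. Suppose that $\ker Q$ is complemented in its bidual.

  \step{Step 1}
  Let $E$ be the closure of $\{\nabla u:u\in C_c^\infty(\R^d)\}$ in $C_0(\R^d;\R^d)$, and let $i$ be the inclusion. Define a contraction
  $\kappa\colon\mathcal F(\R^d)\to E^*$ by
  \begin{equation*}
    \langle\kappa z,\nabla u\rangle=\langle z,u-u(0)\rangle .
  \end{equation*}
  By Theorem~\ref{thm:lifting} there is an operator $V\colon L^1(\lambda)\to M(\R^d;\R^d)$ with $i^*V=\kappa Q$.

  The unit ball of $L^\infty(\lambda)$ is weakly compact in $L^1(\lambda)$ and spans a dense subspace. Its image under $V$ is a weakly compact set of
  measures. By the Bartle--Dunford--Schwartz theorem~\cite[Theorem~IV.9.2]{DS58}, all measures in such a set are absolutely continuous with respect to one
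  finite positive measure $\nu$. Hence $V$ maps $L^1(\lambda)$ into $L^1(\nu;\R^d)$. Since $d\geq2$, we can choose $a\in\R^{d-1}$ with
  \begin{equation}\label{eq:line}
    \nu(\R\times\{a\})=0 .
  \end{equation}

  \step{Step 2}
  Define a contraction $L\colon L^1[0,2\pi]\to\Lip_0(\R^d)^*$ by
  \begin{equation*}
    \langle Lg,u\rangle=\int_0^{2\pi}g(t)\,\frac{\mathrm d}{\mathrm dt}u(t,a)\dd t .
  \end{equation*}
  It maps step functions to linear combinations of point evaluations, so its range lies in $\mathcal F(\R^d)$. By our assumption on $\ker Q$ and
  Theorem~\ref{thm:lifting}, there is an operator $U\colon L^1[0,2\pi]\to L^1(\lambda)$ with $QU=L$. Then $i^*VU=\kappa L$, that is,
  \begin{equation}\label{eq:trace}
    \langle VUg,\nabla u\rangle=\int_0^{2\pi}g(t)\,\partial_1u(t,a)\dd t,\qquad g\in L^1[0,2\pi],\ u\in C_c^\infty(\R^d).
  \end{equation}

  \step{Step 3}
  Choose $\theta\in C_c^\infty(\R)$ equal to $1$ on $[0,2\pi]$, and $\psi\in C_c^\infty(\R^{d-1})$ with $\psi(0)=1$. Put
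  \begin{equation*}
    g_N(t)=\cos(Nt)\qquad\text{and}\qquad u_N(t,y)=N^{-1}\sin(Nt)\,\theta(t)\,\psi\bigl(N(y-a)\bigr).
  \end{equation*}
  The sequence $(VUg_N)$ is weakly null in $L^1(\nu;\R^d)$. The gradients $\nabla u_N$ are uniformly bounded, and by~\eqref{eq:line} they tend to $0$
  almost everywhere with respect to $\nu$. Lemma~\ref{lem:pairing} gives $\langle VUg_N,\nabla u_N\rangle\to0$. But by~\eqref{eq:trace} this quantity equals
  $\int_0^{2\pi}\cos^2(Nt)\dd t=\pi$, a contradiction.
\end{proof}

\section{Idempotent multipliers on abelian groups}\label{sec:abelian}

In this section $G=S$ is abelian. We use Cohen's idempotent theorem~\cite{C60}: the indicator of a set $\Delta\subset\Gamma$ is the Fourier transform of a
measure if and only if $\Delta$ belongs to the coset ring.

\subsection{Spaces with prescribed spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
  The multipliers on $C(G)$ are the convolutions by measures. By Cohen's theorem, the idempotent ones are given on characters by
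  $P_\Delta\gamma=\chi_\Delta(\gamma)\gamma$, with $\Delta$ in the coset ring. The operator $P_\Delta$ is the identity on $C_\Lambda$ if and only if
  $\Lambda\subset\Delta$. In that case
  \begin{equation*}
    P_\Delta^*(C_\Lambda^\perp)=\{\mu\in M(G):\langle\mu,\gamma\rangle=0\text{ for all }\gamma\notin\Delta\setminus\Lambda\}.
  \end{equation*}
  This is the space of all measures with spectrum in $-(\Delta\setminus\Lambda)$. Reflection in $G$ preserves absolute continuity. Hence this space lies in
  $L^1$ if and only if $\Delta\setminus\Lambda$ is a Riesz set. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Spaces generated by differential operators}
A \emph{line} in $\Z^d$ is a set $\{\gamma_0+t\xi:t\in\Z\}$ with $\gamma_0,\xi\in\Z^d$ and $\xi\neq0$.

\begin{lem}\label{lem:line}
  Every infinite set in the coset ring of $\Z^d$ contains infinitely many points of some line.
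\end{lem}

\begin{proof}
  The set is a finite union of sets $H_0\setminus(H_1\cup\dots\cup H_r)$, where $H_0$ is a coset and the $H_j\subset H_0$ are cosets. We may assume that each
  $H_j$, $j\geq1$, has infinite index in $H_0$. To arrange this, intersect the subgroups belonging to those $H_j$ which have finite index, and split $H_0$
  into the finitely many cosets of the intersection. Each new coset is contained in, or disjoint from, each $H_j$ of finite index.

  For one of the resulting sets, $H_0$ is infinite. The groups $H_j-H_j$, $j\geq1$, have smaller rank than $H_0-H_0$. So there is a nonzero
  $\xi\in H_0-H_0$ outside the rational span of each of them. A line in $H_0$ with direction $\xi$ meets each $H_j$, $j\geq1$, at most once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:differential}]
  The space $C[0,1]$ trivially has a Riesz embedding. For the converse, put $e_\gamma(x)=e^{i\gamma\cdot x}$ and regard $p(\gamma)\neq0$ as a column
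  vector. Then $C^{(p)}(\T^d)$ is isometric to the invariant subspace
  \begin{equation*}
    E=\overline{\operatorname{span}}\,\{p(\gamma)e_\gamma:\gamma\in\Z^d\}\subset C(\T^d;\C^n).
  \end{equation*}
  Suppose that $E$ has a Riesz embedding, and let $P$ be as in~\eqref{eq:P}. There are idempotent matrices $\widehat P(\gamma)$ such that
  \begin{equation*}
    P(ve_\gamma)=\bigl(\widehat P(\gamma)v\bigr)e_\gamma\quad(v\in\C^n)\qquad\text{and}\qquad\widehat P(\gamma)p(\gamma)=p(\gamma).
  \end{equation*}
  Their entries are Fourier transforms of measures. So is their trace, which equals their rank and takes values in $\{1,\dots,n\}$. The indicator of
  \begin{equation*}
    \Omega=\{\gamma\in\Z^d:\operatorname{rank}\widehat P(\gamma)\geq2\}
  \end{equation*}
  is a polynomial in the trace. By Cohen's theorem, $\Omega$ belongs to the coset ring.

  \step{The set $\Omega$ meets every line in a finite set}
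  We may assume that $n\geq2$. Let $\gamma_t=\gamma_0+t\xi$ parametrize a line, and put $q_l(t)=p_l(\gamma_t)$. Renumber the coordinates so that the
  polynomial $q_1$ is nonzero and has maximal degree. Choose $t_0$ such that $q_1(t)\neq0$ for $|t|\geq t_0$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the unit
  row vectors. For $2\leq l\leq n$ define
  \begin{equation*}
    a_l(\gamma_t)=\mathbf e_l-\frac{q_l(t)}{q_1(t)}\,\mathbf e_1,\qquad|t|\geq t_0,
  \end{equation*}
  and put $a_l(\gamma)=0$ at all other points of $\Z^d$.

  We have $q_l(t)/q_1(t)=c_l+O(1/|t|)$ for a constant $c_l$. Thus $a_l$ is a constant row times the indicator of the line, plus a square summable sequence.
  Hence there is $\mu_l\in X^*$ with $\langle\mu_l,ve_\gamma\rangle=a_l(\gamma)v$ for all $v$ and $\gamma$. Since $a_l(\gamma)p(\gamma)=0$ for all $\gamma$, we
  have $\mu_l\in E^\perp$, and so $P^*\mu_l\in L^1$. The Riemann--Lebesgue lemma gives
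  \begin{equation}\label{eq:RL}
    a_l(\gamma_t)\widehat P(\gamma_t)\longrightarrow0\quad\text{as }|t|\to\infty,\qquad2\leq l\leq n .
  \end{equation}

  Suppose that $\gamma_t\in\Omega$ and $|t|\geq t_0$. The rows $b$ with $b\widehat P(\gamma_t)=b$ form a space of dimension at least two. So one of them
  satisfies $\|b\|_\infty=1$ and $b\,p(\gamma_t)=0$. The last identity means that $b=\sum_{l\geq2}b_l\,a_l(\gamma_t)$. Therefore
  \begin{equation*}
    1=\|b\widehat P(\gamma_t)\|_\infty\leq\sum_{l=2}^n\|a_l(\gamma_t)\widehat P(\gamma_t)\|_\infty .
  \end{equation*}
  By~\eqref{eq:RL}, this is possible for only finitely many $t$.

  \step{Conclusion}
  By Lemma~\ref{lem:line}, the set $\Omega$ is finite. For $\gamma\notin\Omega$, the range of $\widehat P(\gamma)$ is $\C p(\gamma)$. For $\gamma\in\Omega$, we
  replace $\widehat P(\gamma)$ by a projection onto $\C p(\gamma)$. This changes $P$ by a multiplier of finite rank, and the result is an idempotent multiplier
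  with range $E$. Since $E$ is infinite dimensional, Lemma~\ref{lem:basic}\,\ref{basic:d} gives $E\simeq C[0,1]$.
\end{proof}

\section{The isomorphic type of the annihilator}\label{sec:type}

We write $M=C[0,1]^*$, and recall that $M\simeq M\oplus M\simeq M\oplus\C$. The comparison of two annihilators below is the Banach space form of Schanuel's
lemma.

\begin{proof}[Proof of Theorem~\ref{thm:type}]
  \step{Proof of (i)}
  By assumption, $F_l^\perp$ is nonseparable. It is the range of the adjoint of the quotient map $C(K_l)\to C(K_l)/F_l$. So~(i) follows from
  parts~\ref{CK:c} and~\ref{CK:b} of Theorem~\ref{thm:CK}. Passing to duals, $F_l^\perp$ contains a complemented copy of $M$, and hence
  \begin{equation}\label{eq:absorb}
    F_l^\perp\simeq F_l^\perp\oplus M\simeq F_l^\perp\oplus\C .
  \end{equation}

  \step{Proof of (ii)}
  Since $M(K_l)$ is nonseparable, $K_l$ is uncountable. By Theorem~\ref{thm:CK}\,\ref{CK:a}, we have $M(K_l)\simeq M$. Let $j_l\colon E\to C(K_l)$ be an
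  isomorphic embedding with range $F_l$, and put
  \begin{equation*}
    W=\{(\mu_1,\mu_2)\in M(K_1)\oplus M(K_2):j_1^*\mu_1=j_2^*\mu_2\}.
  \end{equation*}
  Theorem~\ref{thm:lifting} gives $U\colon M(K_1)\to M(K_2)$ with $j_2^*U=j_1^*$. The map $(\mu_1,\mu_2)\mapsto(\mu_1,\mu_2-U\mu_1)$ is an isomorphism of $W$
  onto $M(K_1)\oplus F_2^\perp$. By~\eqref{eq:absorb} we get $W\simeq F_2^\perp$. By symmetry, $W\simeq F_1^\perp$.

  \step{Proof of (iii)}
  By Theorem~\ref{thm:smooth} and~(ii), it suffices to compute the annihilator for one embedding. We choose
  \begin{equation*}
    C^1(\T^2)\to\C\oplus C(\T^2)\oplus C(\T^2),\qquad u\mapsto\Bigl(\int u\dd m,\ \partial_1u,\ \partial_2u\Bigr),
  \end{equation*}
  and call its range $F$. The target is the space of continuous functions on the disjoint union of a point and two tori. The annihilator $F^\perp$ consists
  of the triples $(0,\mu_1,\mu_2)$ with $\partial_1\mu_1+\partial_2\mu_2=0$.

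  Comparing Fourier coefficients, we see that each such pair has a unique representation
  \begin{equation*}
    (\mu_1,\mu_2)=(c_1+\partial_2v,\ c_2-\partial_1v),
  \end{equation*}
  where $c_1,c_2\in\C$ and $v$ is a distribution with mean zero. The gradient of $v$ is a measure, so $v\in BV(\T^2)$. Conversely, all such $c_1,c_2,v$ give
  an element of $F^\perp$. By Poincar\'e's inequality, $\|\mu_1\|+\|\mu_2\|$ is equivalent to $|c_1|+|c_2|+\|v\|_{BV}$. Thus
  $F^\perp\simeq\C\oplus BV(\T^2)$. All hyperplanes of a Banach space are mutually isomorphic, so~\eqref{eq:absorb} gives $F^\perp\simeq BV(\T^2)$.
\end{proof}

\end{document}
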